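# On Strong Factorization of Toric Resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove Oda's strong factorization conjecture, in every dimension, for pairs of toric resolutions such that one arises by pulling and the other satisfies a condition on the weights of certain $\mathbb{C}^*$-actions. This covers any two of the $r!$ standard small resolutions of $xy=z_1\cdots z_r$, and yields strong factorization for the usual semistable models of a pencil. The general conjecture is not settled.

## Introduction

Hausen [5] extended Włodarczyk's Embedding Theorem [10] by showing that every normal $\mathbb{C}^*$-variety is an invariant subvariety of a toric prevariety. The comparison of $\mathbb{C}^*$-actions with toric ones also underlies the weak factorization of birational maps (see [7], [11] and [1]). The principal problem left by that theory is strong factorization. Its toric case is Oda's conjecture [8]: any two smooth fans with the same support have a *common blow-up*, i.e., a refinement obtained from each of them by smooth star subdivisions.

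Karu [6] proved the local version along a valuation, and Adiprasito and Pak [2] proved the version that admits weighted subdivisions and singular fans. Da Silva and Karu [3] treated special three-dimensional cases, and Tschinkel and Zhang [9] recently proved the conjecture in dimension three. To our knowledge it is open in every higher dimension.

We fall short of the full conjecture, and prove the following criterion, which has no restriction on the dimension (see Theorem 4.2). The notion of pulling is recalled in Section 4.

**Theorem.** *Let $\Delta$ and $\Delta'$ be smooth subdivisions of a fan $\Sigma$. Assume that $\Delta'$ is projective over $\Sigma$ and that $\Delta$ arises by pulling ray generators $g_1,\dots,g_m$ of $\Delta'$. For $0\neq\sigma\in\Sigma$ let $g_\sigma$ be the first $g_i$ lying in $\sigma$. Suppose that for every $\tau\in\Delta'$ with $\tau\subset\sigma$ and $\dim\tau=\dim\sigma$, the coordinates of $g_\sigma$ with respect to the generators of $\tau$ lie in $\{0,1,-1\}$, and at most one is negative. Then $\Delta$ and $\Delta'$ have a common blow-up that contains all their common cones.*

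The coordinates in question are the weights of the one-parameter-subgroup $g_\sigma$ on the normal space of the orbit defined by $\tau$. The last clause says that nothing is blown up where the two varieties already agree.

The condition on the weights is automatic for small resolutions of toric varieties whose singularities are products of hypersurfaces $xy=z_1\cdots z_r$ (see Theorem 5.2). This has the following consequences for varieties that need not be toric (see Section 6).

**Corollary.** *Let $D_0,\dots,D_r$ be smooth divisors meeting transversally on a smooth complex variety $V$. In each of the following cases, the varieties obtained from any two orderings of $1,\dots,r$ are dominated by one variety that arises from each of them by blow-ups with smooth centres of codimension two.*

i) *One blows up successively the intersections of the strict transforms of $D_0$ and $D_i$.*

ii) *Assuming $D_0\sim D_1+\dots+D_r$, one resolves the total space $\{tf_0=f_1\cdots f_r\}\subset V\times\mathbb{C}$, where $f_i$ is an equation of $D_i$, by blowing up successively the strict transforms of the $D_i\times\{0\}$.*

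Two such models are connected by up to $\binom r2$ Atiyah flops. Each flop is resolved by one blow-up, but their centres meet non-transversally, so that resolving one flop creates new ones.

Several ingredients come from earlier work. Our towers are a smooth counterpart of the scaled fins of [2], and comparing them with a cone is an idea of that paper. Coordinates of a fixed vector serve as a control in [6] and [9]. In dimension three, the computation in Lemma 2.1 is the commutation rule A of [3]. The ordering in Proposition 3.2 follows Morelli's collapsing of cobordisms [7]. What we add is an induction that terminates: the star of one vector is prepared without touching its boundary, and can then absorb all later blow-ups of the complement. The embedding theorems are not used in the proofs.

Section 1 fixes notation. Sections 2 and 3 treat towers and their relation to $\mathbb{C}^*$-actions. The criterion is proved in Section 4 and applied in Sections 5 and 6.

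## 1 Reminder on Smooth Fans

For toric varieties we refer to [4]. All fans are finite and lie in a lattice $N$. A smooth cone is identified with the set of its primitive generators, so that its faces are the subsets. For a smooth cone $F$, let $v_F$ be the sum of its generators.

Let $\Delta$ be a smooth fan and let $F\in\Delta$ have dimension at least two. The *blow-up* $\Delta(F)$ with *centre* $F$ replaces every cone $\tau\supset F$ by the cones $(\tau\setminus\{u\})\cup\{v_F\}$, $u\in F$, and their faces. For a ray $F$ we set $\Delta(F):=\Delta$.

**1.1 Remark.** *If $\Delta$ is a union of subfans, then $\Delta(F)$ is obtained by blowing up those subfans that contain $F$ and keeping the others. A cone survives a sequence of blow-ups if and only if no centre is one of its faces.* □

Fix a primitive vector $g\in N$. A smooth fan $B$ is called a *$g$-base* if the generators of each of its cones, together with $g$, form part of a lattice basis, and the projection $N_\mathbb{R}\to N_\mathbb{R}/\mathbb{R}g$ is injective on the support $|B|$. Then

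$$g*B:=B\cup\{\tau\cup\{g\};\ \tau\in B\}$$

is a smooth fan with support $|B|+\mathbb{R}_{\ge0}g$. For example, the link of a ray generator $g$ in a smooth fan is a $g$-base.

**1.2 Remark.** *Let $B$ be a $g$-base.*

i) *For $F\in B$, the fan $B(F)$ is a $g$-base, and $(g*B)(F)=g*B(F)$.*

ii) *Replacing a generator $u$ by $u+g$, or by $u-g$, in all cones of $B$ gives again a $g$-base.* □

A cone contained in $|B|+\mathbb{R}_{\geq 0}g$ is called *inner* with respect to $B$ if it is not contained in $|B|$ and does not have $g$ as a generator.

## 2 Towers

Let $B$ be a $g$-base and let $u$ be one of its ray generators. Denote by $B^u$ the $g$-base obtained by replacing $u$ with $u+g$. Let $L(B,u)$ consist of the faces of the cones $\tau\cup\{u+g\}$, where $u\in\tau\in B$. Then

$$(g*B)(\{g,u\})=L(B,u)\cup(g*B^u).$$

We define *towers over $B$* by induction on their height. The tower of height zero is $g*B$. A tower of height $k$ is a fan $L(B,u)\cup T_1$, where $T_1$ is a tower of height $k-1$ over $B^u$. Thus every tower over $B$ arises from $g*B$ by blow-ups whose centres are two-dimensional and contain $g$.

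Every point of $|L(B,u)|\cup|B|$ has the form $x-tg$ with $x\in|B^u|$ and $t\ge0$. Consequently, we have:

$(*)$ A cone that is inner with respect to $B^u$ is inner with respect to $B$, and is not contained in $|L(B,u)|$.

**2.1 Lemma.** *Let $T$ be a tower over $B$, and let $F\in B$ have dimension $d\ge2$. Then $T(F)$ can be transformed into a tower over $B(F)$ by blow-ups with inner centres of dimension $d$.*

**Proof.** We use induction on the height. For height zero apply Remark 1.2 i). Otherwise write $T=L\cup T_1$ with $L:=L(B,u)$.

*Case 1: $u\notin F$.* Then $F\in B^u$, and

$$T(F)=L(B(F),u)\cup T_1(F),\qquad B^u(F)=B(F)^u.$$

By induction, blow-ups with inner centres turn $T_1(F)$ into a tower over $B(F)^u$. By $(*)$, they leave $L(B(F),u)$ unchanged and are inner with respect to $B$. The result is a tower over $B(F)$.

*Case 2: $u\in F$.* Set

$$E:=F\setminus\{u\},\qquad u':=u+g,\qquad F':=E\cup\{u'\},\qquad b:=v_F,\qquad b':=b+g.$$

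Then $F'\in B^u$ and $v_{F'}=b'$. The blow-up of $F$ does not affect $T_1$, because $u\notin|T_1|$. Next blow up $F'$, which is inner with respect to $B$. We claim that

$$L(F)(F')=L(B(F),u)\cup L(B(F)^u,b).$$

Consider a cone $\tau\cup\{u'\}$ of $L$, where $u\in\tau\in B$. If $F\not\subset\tau$, then it contains neither $F$ nor $F'$, and it occurs unchanged on both sides. If $F\subset\tau$, the generators in $\tau\setminus F$ are carried along by all operations, so we may assume $\tau=F$.

Blowing up $F$ divides $E\cup\{u,u'\}$ into $E\cup\{b,u'\}$ and the cones

$$(E\setminus\{v\})\cup\{b,u,u'\},\qquad v\in E.$$

The latter are the maximal cones of $L(B(F),u)$, and they do not contain $F'$. Blowing up $F'$ divides $E\cup\{b,u'\}$ into

$$E\cup\{b,b'\},\qquad (E\setminus\{v\})\cup\{b,b',u'\},\quad v\in E.$$

These are the maximal cones of $L(B(F)^u,b)$, which proves the claim.

By induction, blow-ups with inner centres turn $T_1(F')$ into a tower over $B^u(F')=(B(F)^u)^b$. By $(*)$, they leave $L(F)(F')$ unchanged and are inner with respect to $B$. The claim shows that the result is a tower over $B(F)$. □

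## 3 Actions with One Negative Weight

Let $B$ be a $g$-base, let $F\in B$ be a non-zero cone, and set $w:=v_F-g$. Denote by $B_F$ the $g$-base obtained from $B(F)$ by replacing $v_F$ with $w$. The *layer* $M(B,F)$ consists of the faces of the smooth cones $\tau\cup\{w\}$, where $F\subset\tau\in B$. Comparing generators gives

$$(**)\qquad M(B,F)(F)=L(B_F,w),\qquad (B_F)^w=B(F).$$

In particular, the layer fills the space between $|B_F|$ and $|B|$.

A smooth fan $\Lambda$ is called *layered over $B$* if either $\Lambda=g*B$ or, recursively,

$$\Lambda=\Lambda_1\cup M(B_1,F),\qquad B=(B_1)_F,$$

where $\Lambda_1$ is layered over $B_1$. In this case $B$ is a subfan of $\Lambda$, and $|\Lambda|=|B|+\mathbb{R}_{\ge0}g$.

**3.1 Proposition.** *A fan that is layered over $B$ can be transformed into a tower over $B$ by blow-ups with inner centres.*

**Proof.** We use induction on the number of layers and the above notation. First transform $\Lambda_1$ into a tower $T_1$ over $B_1$. By $(*)$ and $(**)$, the centres are inner with respect to $B$ and do not affect $M(B_1,F)$.

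If $F$ is a ray, then $T_1\cup M(B_1,F)$ is a tower over $B$ by $(**)$. Otherwise blow up $F$. This centre is inner, because $w\in|B|$ implies $v_F=w+g\notin|B|$. We obtain $L(B,w)\cup T_1(F)$.

Lemma 2.1 turns $T_1(F)$ into a tower over $B_1(F)=B^w$. By $(*)$, the centres used are inner with respect to $B$ and do not affect $L(B,w)$. □

Now let $\Sigma$ be any fan and let $\Delta'$ be a smooth subdivision that is *projective over* $\Sigma$. This means that there is a function $\varphi$ on $|\Sigma|$ that is convex on each $\sigma\in\Sigma$, with the cones of $\Delta'$ as its precise domains of linearity. We say that $\tau\in\Delta'$ is *full in $\sigma$* if $\tau\subset\sigma$ and $\dim\tau=\dim\sigma$.

Let $g$ be a ray generator of $\Delta'$. Denote by $\Lambda$ the set of cones of $\Delta'$ lying in some $\sigma\in\Sigma$ with $g\in\sigma$. Let $B\subset\Lambda$ consist of those cones that also lie in some $\sigma\in\Sigma$ with $g\notin\sigma$.

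**3.2 Proposition.** *Assume that, whenever $\tau$ is full in a cone $\sigma\ni g$, the coordinates of $g$ with respect to $\tau$ lie in $\{0,1,-1\}$ and at most one is negative. Then $\Lambda$ is layered over $B$.*

**Proof.** Let $\tau$ be full in $\sigma\ni g$. If no coordinate of $g$ is negative, then $g$ is a generator of $\tau$. Otherwise

$$g=v_F-w$$

with a generator $w$ of $\tau$ and a face $F\subset\tau\setminus\{w\}$. This face is non-zero, since $\sigma$ is strictly convex. It is the cone of $\Delta'$ containing $w+g$ in its relative interior, and hence depends only on $w$. We write $F=F_w$ and $G_w:=F_w\cup\{w\}$.

We need two observations. First, every $\sigma'\in\Sigma$ containing $w+g$ contains both $w$ and $g$, because $\sigma\cap\sigma'$ is a face of $\sigma$. Second, by uniqueness of coordinates, a cone of $\Delta'$ containing $G_w$ contains neither $g$ nor any $G_{w'}$ with $w'\ne w$.

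Enumerate the occurring vectors $w$ as $w_1,\dots,w_k$ in such a way that the numbers

$$\lambda(w):=\varphi(w+g)-\varphi(w)$$

decrease weakly. If $G_w\subset\tau$, then $\lambda(w)$ is the value at $g$ of the linear extension of $\varphi|_\tau$.

Let $B_0$ be the link of $g$ in $\Delta'$ and set $\Lambda_0:=g*B_0$. Obtain $\Lambda_i$ from $\Lambda_{i-1}$ by adding the cones of $\Delta'$ that contain $G_{w_i}$, and their faces. By the first observation, $\Lambda_k=\Lambda$.

Suppose that $\Lambda_{i-1}$ is layered over $B_{i-1}$, and write $w:=w_i$ and $F:=F_w$. We claim that

$$\{\tau\setminus\{w\};\ G_w\subset\tau\in\Delta'\}=\{\kappa\in B_{i-1};\ F\subset\kappa\}.$$

For the inclusion "$\subset$" we may enlarge $\tau$ and assume that it is full in some $\sigma\ni g$. Let $x$ lie in the relative interior of the facet $\tau\setminus\{w\}$. For small $\varepsilon>0$, the point $x+\varepsilon g$ lies in $\sigma\setminus\tau$, hence in the second full cone $\tau'$ having this facet.

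Either $\tau'$ contains $g$, or it contains some $G_{w'}$, and then strict convexity gives $\lambda(w')>\lambda(w)$. In both cases $\tau'\in\Lambda_{i-1}$, so $x\in|\Lambda_{i-1}|$. On the other hand, $x-\varepsilon g$ lies in the relative interior of $\tau$, and $\tau\notin\Lambda_{i-1}$ by the second observation. Thus $x\in|B_{i-1}|$, which means $\tau\setminus\{w\}\in B_{i-1}$.

For the inclusion "$\supset$", let $F\subset\kappa\in B_{i-1}$. Any cone of $\Sigma$ containing $\kappa$ contains $w$. Hence

$$y:=\tfrac12(v_F+w)+\delta v_\kappa$$

lies in $|\Sigma|$ for $\delta>0$. For small $\delta$ it lies in a cone $\tau\in\Delta'$ with $G_w\subset\tau$.

Let $c$ be the $w$-coordinate of $y$ in $\tau$. Then $y+cg$ lies in the cone $\tau\setminus\{w\}$, which belongs to $B_{i-1}$ by the first inclusion. Moreover, $y+g/2=v_F+\delta v_\kappa$ lies in the relative interior of $\kappa$. Since $|B_{i-1}|$ meets each line parallel to $g$ at most once, these two points coincide. Hence $\kappa\subset\tau\setminus\{w\}$, and the claim follows.

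The claim says that $\Lambda_i=\Lambda_{i-1}\cup M(B_{i-1},F)$. By induction, $\Lambda$ is layered over a subfan $B_k$.

Finally, $|B_k|$ consists of the points $x\in|\Lambda|$ with $x-\varepsilon g\notin|\Lambda|$ for all $\varepsilon>0$. This condition holds precisely when the smallest cone of $\Sigma$ containing $x$ does not contain $g$. Thus $B_k=B$. □

## 4 The Main Result

We call a common blow-up of two fans *strict* if it contains every cone that belongs to both.

**4.1 Proposition.** *Let $\Delta=\Delta_1\cup(g*A)$ and $\Delta'=\Delta_1'\cup\Lambda$ be smooth fans, where $A$ is a $g$-base, $\Lambda$ is layered over a $g$-base $B$, and*

$$\Delta_1\cap(g*A)=A,\qquad \Delta_1'\cap\Lambda=B,\qquad |A|=|B|.$$

*If $\Delta_1$ and $\Delta'_1$ have a strict common blow-up, then so have $\Delta$ and $\Delta'$.*

**Proof.** Let $\Gamma_1$ be a strict common blow-up of $\Delta_1$ and $\Delta_1'$. Let $C$ be its subfan with support $|A|=|B|$.

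We begin with $\Delta'$. Proposition 3.1 turns $\Lambda$ into a tower over $B$. Since the centres are inner, $\Delta_1'$ is unchanged.

Now perform, one at a time, the blow-ups leading from $\Delta_1'$ to $\Gamma_1$. A centre that does not belong to the current base does not affect the tower. After a centre that belongs to the current base, apply Lemma 2.1 to obtain a tower over the new base. The additional centres are inner, so they do not alter the subdivision of $|\Delta_1'|$. After finitely many steps we arrive at

$$\Gamma:=\Gamma_1\cup T,$$

where $T$ is a tower over $C$.

Next consider $\Delta$. By Remark 1.2 i), the blow-ups leading from $\Delta_1$ to $\Gamma_1$ transform $\Delta$ into $\Gamma_1\cup(g*C)$. The tower $T$ arises from $g*C$ by blow-ups whose centres contain $g$, and these do not affect $\Gamma_1$. So $\Gamma$ is a common blow-up.

To check strictness, let $\tau\in\Delta\cap\Delta'$. Then $\tau\setminus\{g\}$ belongs to $\Delta_1$. It also belongs to $\Delta_1'$, because $|\Delta_1|=|\Delta_1'|$. Hence it survives in $\Gamma_1$. No centre on the way from $\Delta'$ to $\Gamma$ has $g$ as a generator, so none is a face of $\tau$. Thus $\tau\in\Gamma$. □

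We recall the pulling construction. Let $\Sigma$ be a fan and let $g_1,\dots,g_m$ be primitive lattice vectors. Set

$$\Sigma_0:=\Sigma,\qquad \Sigma_i:=\{\sigma\in\Sigma_{i-1};\ g_i\notin\sigma\},$$

and assume $g_i\in|\Sigma_{i-1}|$ and $\Sigma_m=\{0\}$. For example, one may take all ray generators of $\Sigma$, in any order.

Define subdivisions $\Delta_i$ of $\Sigma_i$ by descending induction, starting with $\Delta_m:=\{0\}$. The fan $\Delta_{i-1}$ consists of $\Delta_i$ and the cones $\tau+\mathbb{R}_{\ge0}g_i$, where $\tau\in\Delta_i$ and $g_i$ lie in a common cone of $\Sigma_{i-1}$. We say that $\Delta:=\Delta_0$ arises by *pulling* $g_1,\dots,g_m$. It is the result of the successive star subdivisions of $\Sigma$ at these vectors. For $0\ne\sigma\in\Sigma$, let $g_\sigma$ be the first $g_i$ contained in $\sigma$.

**4.2 Theorem.** *Let $\Delta$ and $\Delta'$ be smooth subdivisions of a fan $\Sigma$ such that*

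i) *$\Delta'$ is projective over $\Sigma$,*

ii) *$\Delta$ arises by pulling ray generators $g_1,\dots,g_m$ of $\Delta'$,*

iii) *if $\tau\in\Delta'$ is full in $0\neq\sigma\in\Sigma$, then the coordinates of $g_\sigma$ with respect to $\tau$ lie in $\{0,1,-1\}$, and at most one is negative.*

*Then $\Delta$ and $\Delta'$ have a strict common blow-up.*

**Proof.** We use induction on $m$, the case $m=0$ being trivial. Set $g:=g_1$, and let $\Delta_1'$ be the restriction of $\Delta'$ to $\Sigma_1$. The hypotheses hold for $\Sigma_1$, $\Delta_1$, $\Delta_1'$ and $g_2,\dots,g_m$. So $\Delta_1$ and $\Delta_1'$ have a strict common blow-up.

By construction, $\Delta=\Delta_1\cup(g*A)$, where $A$ is the link of $g$. For $\sigma\ni g$ we have $g_\sigma=g$. Hence Proposition 3.2 yields $\Delta'=\Delta_1'\cup\Lambda$, where $\Lambda$ is layered over $B=\Delta_1'\cap\Lambda$. Both $|A|$ and $|B|$ equal the intersection of $|\Sigma_1|$ with the union of the cones of $\Sigma$ containing $g$. Proposition 4.1 gives the assertion. □

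**4.3 Remark.** *If at most two of the coordinates in 4.2 iii) are positive, then all centres may be chosen two-dimensional.*

**Proof.** The centres are the cones $F_w$ of dimension at least two, the two-dimensional centres building a tower, and the centres supplied by Lemma 2.1. That lemma preserves the dimension of the centres. □

## 5 Small Resolutions

Let $e,e_1,\dots,e_r$ be a basis of $\mathbb{Z}^{r+1}$, with coordinates $a_0,a_1,\dots,a_r$. Set $e_i':=e_i+e$ and

$$P_r:=\operatorname{cone}(e_1,\dots,e_r,e_1',\dots,e_r').$$

The associated affine toric variety is $U_r=\{xy=z_1\cdots z_r\}$. Here $x$, $y$ and $z_i$ correspond to the linear forms $a_0$, $a_1+\dots+a_r-a_0$ and $a_i$.

**5.1 Lemma.** *Any $r+1$ linearly independent generators of $P_r$ form a lattice basis. In this basis, the non-zero coordinates of each remaining generator are $1,1,-1$.*

**Proof.** The chosen vectors include at least one of $e_i,e_i'$ for every $i$, hence both for exactly one index $j$. So they generate the lattice. A remaining generator is

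$$e_i'=e_i+e_j'-e_j\qquad\text{or}\qquad e_i=e_i'+e_j-e_j'.\qquad\square$$

**5.2 Theorem.** *Assume that every cone of $\Sigma$, together with the lattice in its linear span, is a product of a smooth cone and cones of the form $P_r$. Let $\Delta$ arise by pulling the ray generators of $\Sigma$ in any order. Let $\Delta'$ be any simplicial subdivision that is projective over $\Sigma$ and has the same rays. Then $\Delta$ and $\Delta'$ are smooth and have a strict common blow-up with two-dimensional centres.*

**Proof.** A full simplicial cone spanned by generators of such a product is a product of full simplicial cones of the factors. Thus Lemma 5.1 gives smoothness and Condition 4.2 iii). Apply Theorem 4.2 and Remark 4.3. □

For a permutation $\pi$ of $1,\dots,r$, let $\Delta_\pi$ be the subdivision of $P_r$ by the hyperplanes

$$a_0=a_{\pi(1)}+\dots+a_{\pi(j)},\qquad 1\le j<r.$$

Its maximal cones are

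$$\{e'_{\pi(1)},\dots,e'_{\pi(j)},e_{\pi(j)},\dots,e_{\pi(r)}\},\qquad 1\le j\le r.$$

Blowing up $\{x=z_{\pi(1)}=0\}\subset U_r$ introduces the first hyperplane. It produces one smooth chart and one chart $U_{r-1}\times\mathbb{C}$. By repetition, $\Delta_\pi$ describes the successive blow-up of the strict transforms of the divisors $\{x=z_{\pi(j)}=0\}$.

**5.3 Corollary.** *For any two permutations $\pi$ and $\pi'$, the fans $\Delta_\pi$ and $\Delta_{\pi'}$ have a strict common blow-up with two-dimensional centres.*

**Proof.** The fan $\Delta_{\pi'}$ is projective, as shown by the function

$$\sum_{j=1}^{r-1}\max\bigl(0,\ a_0-a_{\pi'(1)}-\dots-a_{\pi'(j)}\bigr).$$

All maximal cones of $\Delta_\pi$ contain $e'_{\pi(1)}$. The link of this vector consists of the faces of $\{e_1,\dots,e_r\}$ and the corresponding fan for the other $r-1$ indices. By repetition, $\Delta_\pi$ arises by pulling

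$$e'_{\pi(1)},\dots,e'_{\pi(r)},e_1,\dots,e_r.$$

So Theorem 5.2 applies. □

**5.4 Example.** Let $r=3$, take the orderings $(1,2,3)$ and $(2,3,1)$, and set $g:=e_1'$. The second fan has two layers, attached along $\{e_1,e_3'\}$ and $\{e_1,e_2'\}$. Blowing up these cones in this order gives a fan with eight maximal cones. The same fan arises from the first one by blowing up $\{e_1',e_2\}$ and then $\{e_1',e_3\}$. ◇

## 6 Normal Crossing Divisors and Pencils

We prove the Corollary of the Introduction. Recall that blow-ups commute with smooth base change, and that smoothness and codimension of the centres are preserved.

**Proof of i).** First consider the coordinate hyperplanes of $\mathbb{C}^{r+1}$. Blowing up $\{e,e_{\pi(1)}\},\dots,\{e,e_{\pi(r)}\}$ in the positive orthant gives the union of $\Delta_\pi$ and the faces of

$$\sigma_0:=\{e,e_1',\dots,e_r'\}.$$

Let $\Sigma$ consist of the faces of $P_r$ and $\sigma_0$. The above fan is projective over $\Sigma$. It arises by pulling first $e$ and then the vectors listed in the proof of Corollary 5.3. So Theorem 5.2 gives the assertion for $\mathbb{C}^{r+1}$, with torus-invariant centres.

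In general, let $\widetilde V\to V$ be the principal $(\mathbb{C}^*)^{r+1}$-bundle trivializing the line bundles $\mathcal{O}(D_i)$. The equations $f_i$ define an equivariant map $\widetilde V\to\mathbb{C}^{r+1}$, which is smooth by transversality. Pull back the two sequences of blow-ups. Their centres are invariant, so the sequences and the identification of their results descend to $V$. □

**Proof of ii).** Let $\widetilde V\to V$ be the principal $(\mathbb{C}^*)^r$-bundle trivializing $\mathcal{O}(D_1),\dots,\mathcal{O}(D_r)$. Then $f_0$ becomes a homogeneous function of weight $(1,\dots,1)$ on $\widetilde V$. Consider

$$\psi:=(t,f_0,f_1,\dots,f_r)\colon\ \widetilde V\times\mathbb{C}\to\mathbb{C}^{r+2}.$$

This map is smooth at every point where $f_1\cdots f_r$ vanishes. Indeed, the differentials of the vanishing $f_i$ are independent by transversality. The torus rescales the non-vanishing $f_i$ independently of each other, since at least one of $f_1,\dots,f_r$ vanishes.

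The space $\psi^{-1}(U_r)$ is a principal $(\mathbb{C}^*)^r$-bundle over the total space of the pencil. Its map to $U_r$ is equivariant and is smooth along $f_1\cdots f_r=0$. The complement of this locus is smooth, being the graph of $t=f_1\cdots f_r/f_0$. It maps to the big torus of $U_r$, over which nothing is blown up. Hence the small resolutions and their factorization from Corollary 5.3 pull back, and then descend as before. □

We finish with the two limits of the method. A second negative weight means that $g$ no longer has the form $v_F-w$. This happens already for $x_1x_2x_3=y_1y_2y_3$. A weight of absolute value at least two gives a wall that occurs in no tower. This happens for crepant resolutions of $xy=z_1^{n_1}\cdots z_r^{n_r}$ with large exponents. We do not know how to treat either family in arbitrary dimension.
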